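\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\wt}{\widetilde}
\newcommand{\ls}{\lesssim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{\bf Rectangular Atoms and Boundedness of Convolution Operators
on Product Hardy Spaces\footnote{{\it Mathematics Subject Classification:}
Primary 42B30; Secondary 42B20, 42B15. {\it Key words and phrases:}
product space; Hardy space; rectangular atom; convolution operator;
Journ\'e's covering lemma.}}
\author{Claude}
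\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in(0,1]$ and let $X$ be a product of $n\ge2$ Euclidean spaces.
We prove that an $L^2$-bounded convolution operator maps the product
Hardy space $H^p(X)$ into $L^p(X)$ if the image of each rectangular atom
has size $O(\gamma^{-\delta})$ in $L^p$ outside the $\gamma$-fold dilate
of its rectangle, however small $\delta>0$ is. This removes the threshold
on $\delta$ from Journ\'e's 1988 extension of R. Fefferman's criterion to
three or more factors. In fact the decay $(\log\log\gamma)^{-\beta}$
suffices when $\beta>(n-1)(1/p-1/2)$, and it does not suffice when
$\beta<\lfloor n/2\rfloor(1/p-1/2)$. For two factors the positive result
holds for all $L^2$-bounded sublinear operators, so the critical exponent
in Fefferman's criterion is $1/p-1/2$.
\end{abstract}

\section{Introduction}

Hardy spaces on product domains were developed by Gundy and Stein
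\cite{gs} and by Chang and R. Fefferman \cite{cf1,cf3}. Their atoms are
supported in arbitrary open sets of finite measure, and an example of
Carleson \cite{c} shows that the atoms supported in rectangles do not
generate the whole space.

Even with the correct atoms, a uniform estimate on atoms must be combined
with some continuity of the operator; see Bownik \cite{b}.Chang, Yang and Zhou \cite{cyz} did this for two factors. They built the
atoms from the Calder\'on reproducing formula and made the decomposition
converge in a topology for which the operator is known to be continuous.
As a consequence they obtained a complete proof, and an extension, of
R. Fefferman's criterion \cite{f86,f87}: on a product of two factors, an
$L^2$-bounded operator $T$ maps $H^p$ into $L^p$ if, for some $\delta>0$,
\begin{equation}\label{power}
\|Ta\|_{L^p(X\setminus\gamma R)}\le C\gamma^{-\delta}
\end{equation}
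for all rectangular atoms $a$ supported in $R$ and all large $\gamma$.
The decay is used through Journ\'e's covering lemma \cite{j86}. For
refinements of that lemma, see \cite{p,clmp} and the recent paper \cite{m}.

The situation changes with three or more factors. Journ\'e \cite{j88},
working with $p=1$ and in the dual form, showed that the criterion fails
for general operators. He also showed that it remains true for convolution
operators, provided that $\delta$ exceeds a threshold depending on the
space. Pipher \cite{p} treated Journ\'e's class of singular integrals
directly. Carbery and Seeger \cite{cs} restored the criterion for general
operators by testing also on vector-valued rectangular atoms, again with
power decay. As far as we know, it has remained undecided whether
Journ\'e's threshold is necessary, and how much decay the criterion really
needs, even for two factors.

This paper has two aims. We first carry the scheme of \cite{cyz} over to
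any number of factors, with a new covering lemma that requires only
doubly logarithmic decay. We then apply the resulting criterion to
convolution operators, showing that no threshold is needed and that the
doubly logarithmic scale is the correct one.

We begin with some notation. Let $n\ge2$,
$X\equiv\rr^{d_1}\times\cdots\times\rr^{d_n}$ and $d\equiv d_1+\cdots+d_n$.
A rectangle is a product $R=R_1\times\cdots\times R_n$ of half-open cubes
with sides parallel to the axes, and $\gamma R$ is its concentric dilate.
For $A\subset\{1,\dots,n\}$, we denote by $X_A$, $x_A$ and $R_A$ the
projections onto the factors indexed by $A$. We fix $p\in(0,1]$ and
integers $s_i\ge\lfloor d_i(1/p-1)\rfloor$, and put
$$\sigma\equiv 1/p-1/2,\qquad\text{so that}\quad p\sigma=1-p/2.$$

For each $i$, choose real radial Schwartz functions $\psi^{(i)}$ and
$\varphi^{(i)}$ on $\rr^{d_i}$ with the following properties (see
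\cite{fjw}): $\psi^{(i)}$ is supported in $\{|x_i|\le1/8\}$ and has
vanishing moments up to order $s_i$; $\widehat{\varphi^{(i)}}$ is supported
in a compact annulus; and
$\int_0^\infty\widehat{\psi^{(i)}}(u\xi)\widehat{\varphi^{(i)}}(u\xi)\,du/u=1$
for $\xi\ne0$. For $t\in(0,\infty)^n$, let
$\psi_t(x)\equiv\prod_it_i^{-d_i}\psi^{(i)}(x_i/t_i)$, define $\varphi_t$
likewise, and write $dt/t\equiv\prod_i dt_i/t_i$.

\begin{defn}
For $f\in L^2(X)$, let
$$S(f)(x)\equiv\bigg(\iint_{\{|y_i-x_i|<2\sqrt{d_i}\,t_i,\ 1\le i\le n\}}
|\varphi_t*f(y)|^2\,\frac{dy}{t_1^{d_1}\cdots t_n^{d_n}}\,
\frac{dt}t\bigg)^{1/2}.$$
The space $H^p(X)$ is the completion of $\{f\in L^2(X):S(f)\in L^p(X)\}$
with respect to $\|f\|_{H^p}\equiv\|S(f)\|_p$. We say that $T$ is bounded
from $H^p(X)$ to $L^p(X)$ if $\|Tf\|_p\le C\|f\|_{H^p}$ for all
$f\in L^2(X)\cap H^p(X)$.
\end{defn}

This is the usual product Hardy space; see \cite{gs,cf3,cs}. A linear or
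nonnegative sublinear operator that is bounded in this sense extends
uniquely to all of $H^p(X)$.

\begin{defn}
For a rectangle $R$, let $L^2_0(R)$ consist of those $a\in L^2(X)$ that
vanish outside $R$ and satisfy $\int a(x)x_i^\alpha\,dx_i=0$ for all $i$,
all $|\alpha|\le s_i$ and almost all values of the other variables.
Such an $a$ is a {\it rectangular atom} if $\|a\|_2\le|R|^{-\sigma}$.
\end{defn}

\begin{defn}
Let $\beta\ge0$ and let $T$ be an operator defined on $L^2(X)$.

(i) $T$ satisfies $(F_\beta)$ if, for all rectangles $R$, all
$a\in L^2_0(R)$ and all $\gamma\ge16$,
$$\|Ta\|_{L^p(X\setminus\gamma R)}
\le C(\log\log\gamma)^{-\beta}|R|^\sigma\|a\|_2.$$

(ii) $T$ satisfies $(V_\beta)$ if, for the same $R$, $a$, $\gamma$ and
every set $A$ with $1\le\#A\le n-2$ and complement $B$,
$$\bigg(\int_{X_A\setminus\gamma R_A}\|Ta(x_A,\cdot)\|_{L^2(X_B)}^p\,dx_A
\bigg)^{1/p}\le C(\log\log\gamma)^{-\beta}|R_A|^\sigma\|a\|_2.$$
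\end{defn}

Condition $(V_\beta)$ is of the type introduced in \cite{cs}, and it is
empty when $n=2$. We call $T$ sublinear if $|T(f+g)|\le|Tf|+|Tg|$ and
$|T(\lambda f)|=|\lambda||Tf|$. Our first result is the following criterion.

\begin{thm}\label{t1}
Let $\beta>(n-1)(1/p-1/2)$. If a sublinear operator $T$ is bounded on
$L^2(X)$ and satisfies $(F_\beta)$ and $(V_\beta)$, then $T$ is bounded
from $H^p(X)$ to $L^p(X)$.
\end{thm}

Thus, for two factors and $p=1$, the right-hand side of \eqref{power} may
be replaced by $(\log\log\gamma)^{-1/2-\epsilon}$. The gain comes from the
way an atom is split. Suppose that a rectangle can be enlarged by at most
about $2^L$ inside a fixed enlargement of the support. The usual argument
estimates the maximal such rectangles one at a time, and Journ\'e's lemma
charges a power of $L$ for them. We regroup them first, and pay only
$(\log L)^{1+\epsilon}$ (Lemma \ref{cover}). An induction on the number of
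factors (Lemma \ref{ind}) then bounds $T$ on finite sums of pieces of an
atom. We conclude by the method of \cite{cyz}, with $L^2(X)$ as the
auxiliary topology.

By a {\it convolution operator} we mean a bounded linear operator on
$L^2(X)$ that commutes with translations. For these operators
$(V_\beta)$ turns out to be automatic.

\begin{thm}\label{t2}
Let $\beta>(n-1)(1/p-1/2)$. Every convolution operator satisfying
$(F_\beta)$ is bounded from $H^p(X)$ to $L^p(X)$.
\end{thm}

As a consequence, the threshold in Journ\'e's theorem can be dropped.

\begin{cor}\label{c1}
Let $n\ge2$, $p\in(0,1]$ and $\delta>0$ be arbitrary. If a convolution
operator $T$ satisfies \eqref{power} for all rectangular atoms and all
$\gamma\ge16$, then $T$ is bounded from $H^p(X)$ to $L^p(X)$.
\end{cor}

The proofs of these results are given in Section 2. We next turn to
sharpness. Carleson's example yields operators of rank one that are bounded
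on rectangular atoms but not on $H^1$. Such operators are far from being
translation invariant, so one might hope that convolution operators need
no decay at all. This is not the case.

\begin{thm}\label{t3}
Let $0\le\beta<\lfloor n/2\rfloor(1/p-1/2)$. There is a convolution
operator that satisfies $(F_\beta)$ and is not bounded from $H^p(X)$ to
$L^p(X)$.
\end{thm}

Theorem \ref{t3} is proved in Section 3. Its operator maps all rectangular
atoms into a bounded subset of $L^p(X)$, as one sees by using H\"older's
inequality on $16R$. Hence the atoms in \cite[Theorem 1.1]{cyz} cannot be
replaced by rectangular ones, even for convolution operators.

\begin{rem}
For $n=2$, the critical value of $\beta$ is $1/p-1/2$, both for sublinear
operators and for convolution operators. For $n\ge3$, our results place
the critical value for convolution operators between
$\lfloor n/2\rfloor(1/p-1/2)$ and $(n-1)(1/p-1/2)$. We do not determine it
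exactly, nor do we decide what happens at the critical value.
\end{rem}

We end with some conventions. We write $f\ls g$ if $f\le Cg$, where $C$
may depend on $X$, $p$, the $s_i$, the fixed exponents and test functions,
and the constants in the hypotheses. We write $f\sim g$ if $f\ls g\ls f$.
The side length of a cube $I$ is $\ell(I)$, and $\zz_+\equiv\{0,1,\dots\}$.
The strong maximal operator on any $X_B$ is denoted by $M$; it is bounded
on $L^q$ for every $q>1$.

\section{Proofs of Theorem \ref{t1} and Theorem \ref{t2}}

For a dyadic cube $I$ and $h\in\zz_+$, let $I^{(h)}$ be the dyadic cube of
side length $2^h\ell(I)$ containing $I$. For a dyadic rectangle $R$, let
$R^{(h)}$ be the product of the cubes $R_i^{(h)}$.

If $G\subset X_B$ is a measurable union of rectangles, let $\wt G$ be the
union of all rectangles $P\subset X_B$ with $|P\cap G|>100^{-d}|P|$.
Let $G^{[k]}$ be the result of applying this operation $k$ times.
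The set $\wt G$ is open, contains $G$, and satisfies $|\wt G|\ls|G|$.
For $G_1\subset X_A$ and $G_2\subset X_B$ with $A\cap B=\emptyset$, the
definition gives
\begin{equation}\label{prod}
(\wt G_1\times G_2)\cup(G_1\times\wt G_2)\subset(G_1\times G_2)^{[1]},
\qquad (X_A\times G_2)^{[1]}=X_A\times\wt G_2.
\end{equation}
For every dyadic rectangle $P$ and $h\in\zz_+$, we also have
\begin{equation}\label{dil}
2^{h+4}(3P)\subset 50P^{(h)}\subset(P^{(h)})^{[1]},
\qquad \log\log 2^{h+4}\sim\log(h+2).
\end{equation}

Let $\cR$ be a finite family of dyadic rectangles in $X$ with weights
$\mu_R>0$. For $\cF\subset\cR$, put $\mu(\cF)\equiv\sum_{R\in\cF}\mu_R$ and
$V_B(\cF)\equiv\bigcup_{R\in\cF}R_B$. Given $B$ and a function
$\tau:\cR\to\zz_+$, a {\it slab} is a subfamily $\cS\subset\cR$, together
with an index $j\in B$ and a dyadic cube $I\subset\rr^{d_j}$, such that
\begin{equation}\label{slab}
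R_j\subset I\subset R_j^{(\lfloor\tau(R)/2\rfloor)}
\qquad\text{for all }R\in\cS.
\end{equation}
Its volume is $\vol(\cS)\equiv|I|\,|V_{B\setminus\{j\}}(\cS)|$.

\begin{lem}\label{cover}
Let $\#B=m\ge2$, $\theta>\sigma$ and $V\equiv V_B(\cR)$. There is a
function $\tau:\cR\to\zz_+$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $R_B^{(\tau(R))}\subset V^{[m]}$ for all $R\in\cR$.
\item[\rm(ii)] For every $L\in\zz_+$, every family
$\cF\subset\{R\in\cR:\tau(R)\le L\}$ can be partitioned into slabs $\cS$
such that
$$\sum_{\cS}\vol(\cS)^{p\sigma}\mu(\cS)^{p/2}
\ls[\log(L+2)]^{p\theta}\,|V|^{p\sigma}\mu(\cF)^{p/2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
We enlarge the rectangles one side at a time, as in \cite{p}. The grouping
of scales in Step 2 is that of the Rademacher--Menshov theorem, and Step 3
is the greedy selection familiar from time-frequency analysis \cite{lt}.
We may assume that $B=\{1,\dots,m\}$. Write $\theta=(1+\epsilon)\sigma$.

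{\it Step 1: definition of $\tau$.} Let $V_0\equiv V$, and let $V_j$ be the
union of the dyadic rectangles $P\subset X_B$ with $|P\cap V_{j-1}|>|P|/2$.
Then $V_j\subset V^{[j]}$. Each $V_j$ is a finite union of dyadic
rectangles. Indeed, if $V_{j-1}$ is a finite union of dyadic cubes of side
length $\rho$, then only rectangles with all sides at least $\rho$ are
needed to form $V_j$, and finitely many of them qualify.

Fix $R\in\cR$ and put $P_0\equiv R_B$. Suppose that
$P_{j-1}\subset V_{j-1}$ has been defined and has $j$th side $R_j$.
Write $P_{j-1}=R_j\times P_j'$, where $P_j'\subset X_{B\setminus\{j\}}$.
Let $\tau_j$ be the largest $h\in\zz_+$ such that
$$|\{y\in P_j':R_j^{(h)}\times\{y\}\subset V_{j-1}\}|>|P_j'|/2.$$
It exists because $h=0$ qualifies and $V_{j-1}$ is bounded. Put
$P_j\equiv R_j^{(\tau_j)}\times P_j'$, which is contained in $V_j$.
Finally, let $\tau(R)\equiv\min_j\tau_j$. Then
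$R_B^{(\tau(R))}\subset P_m\subset V^{[m]}$, which is (i).

{\it Step 2: a packing estimate.} We claim that there is a number
$\Lambda\sim[\log(L+2)]^{1+\epsilon}|V|$ with the following property.
If $\tau\le L$ on $\cF'\subset\cR$, and
$\mu(\cS)\le\kappa\vol(\cS)$ for all slabs $\cS\subset\cF'$, then
\begin{equation}\label{pack}
\mu(\cF')\le\kappa\Lambda.
\end{equation}

Let $N$ be the number of $\nu\in\zz_+$ with $2^\nu\le L/2+1$, so that
$1\le N\ls\log(L+2)$. For $j\in B$, $0\le\nu<N$ and a dyadic cube
$I\subset\rr^{d_j}$ with $\log_2\ell(I)\in2^\nu\zz$, set
$$E_{j,\nu,I}\equiv\{y\in X_{B\setminus\{j\}}:
I\times\{y\}\subset V_{j-1},\
I^{(2^{\nu+2})}\times\{y\}\not\subset V_{j-1}\}.$$
Let $(x_j,y)\in V_{j-1}$, and let $2^b$ be the side length of the largest
dyadic cube $J\ni x_j$ with $J\times\{y\}\subset V_{j-1}$. If
$(x_j,y)\in I\times E_{j,\nu,I}$, then
$\log_2\ell(I)\in(b-2^{\nu+2},b]$. This interval contains four multiples
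of $2^\nu$. Hence, for fixed $j$ and $\nu$,
\begin{equation}\label{four}
\sum_I|I|\,|E_{j,\nu,I}|\le4|V_{j-1}|\ls|V|.
\end{equation}

Now fix $R\in\cF'$, choose $j$ with $\tau_j=\tau(R)$, and write
$\ell(R_j)=2^{b_0}$. For each $\nu$ with $2^\nu\le\tau(R)/2+1$, let $b_\nu$
be the least multiple of $2^\nu$ that is at least $b_0$. Let
$I_\nu\supset R_j$ be the dyadic cube of side length $2^{b_\nu}$. Since
$b_\nu-b_0\le2^\nu-1\le\tau(R)/2$, the cube $I_\nu$ satisfies the
inclusions in \eqref{slab}. Moreover, $b_{\nu+1}<b_\nu+2^{\nu+2}$, and the
largest such $\nu$ satisfies $2^{\nu+2}>\tau(R)$. The intervals
$[b_\nu,b_\nu+2^{\nu+2})$ therefore cover $[b_0,b_0+\tau(R)]$.

For $y\in P_j'$, let $2^{b(y)}$ be the side length of the largest dyadic
cube $J\supset R_j$ with $J\times\{y\}\subset V_{j-1}$. By the maximality
of $\tau_j$, we have $b_0\le b(y)\le b_0+\tau(R)$ on at least half of
$P_j'$. Each such $y$ lies in one of the sets $E_{j,\nu,I_\nu}$. Thus the
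numbers $\rho_\nu\equiv|P_j'\cap E_{j,\nu,I_\nu}|/|P_j'|$ have sum at
least $1/2$, and so
\begin{equation}\label{quarter}
\sum_\nu\Big(\rho_\nu-\frac1{4N}\Big)_+\ge\frac14.
\end{equation}

For $u\in(0,1)$, let $\cS_{j,\nu,I,u}$ be the slab formed by all
$R\in\cF'$ that satisfy the inclusions in \eqref{slab} and
$R_{B\setminus\{j\}}\subset\{M\chi_{E_{j,\nu,I}}>u\}$. The boundedness of
$M$ on $L^{1+\epsilon}$ gives
$$\vol(\cS_{j,\nu,I,u})\ls u^{-1-\epsilon}|I|\,|E_{j,\nu,I}|.$$
Since $R_{B\setminus\{j\}}\subset P_j'$, the rectangle fixed above belongs
to $\cS_{j,\nu,I_\nu,u}$ whenever $u<\rho_\nu$. Multiplying
\eqref{quarter} by $\mu_R$, summing over $R$ and using \eqref{four}, we get
$$\mu(\cF')\le4\sum_{j,\nu,I}\int_{1/(4N)}^1\mu(\cS_{j,\nu,I,u})\,du
\ls\kappa N^\epsilon\sum_{j,\nu,I}|I|\,|E_{j,\nu,I}|
\ls\kappa N^{1+\epsilon}|V|.$$
This proves \eqref{pack}.

{\it Step 3: selection of the slabs.} Let $\cF_0\equiv\cF$ and
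$\kappa_k\equiv2^{-k}\mu(\cF)/\Lambda$. For $k\ge1$, remove from
$\cF_{k-1}$, one after another, slabs with $\mu(\cS)>\kappa_k\vol(\cS)$
until no such slab remains. Call the remaining family $\cF_k$. By
\eqref{pack}, $\mu(\cF_k)\le2^{-k}\mu(\cF)$, so $\cF_k$ is eventually empty.
The slabs removed at stage $k$ have total weight at most $2^{1-k}\mu(\cF)$,
and hence total volume at most $2\Lambda$. By H\"older's inequality, their
contribution to the sum in (ii) is at most
$(2\Lambda)^{p\sigma}[2^{1-k}\mu(\cF)]^{p/2}$. Summation over $k$
completes the proof of Lemma \ref{cover}.
\end{proof}

We call $\{f_R\}_{R\in\cR}$ an {\it admissible system} if $\cR$ is a finite
weighted family as above, $f_R\in L^2_0(3R)$, and
\begin{equation}\label{adm}
\|f_\cF\|_2^2\le\mu(\cF)\quad\text{for all }\cF\subset\cR,
\qquad\text{where }f_\cF\equiv\sum_{R\in\cF}f_R.
\end{equation}
Every subsystem of an admissible system is admissible. In the next lemma,
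if $A$ is empty, then $Q$ is omitted and $|Q|$ is read as $1$.

\begin{lem}\label{ind}
Let $T$ be as in Theorem \ref{t1}, and choose $\theta>\sigma$ with
$(n-1)\theta<\beta$. For $1\le m\le n$ there is an integer $c_m$,
depending only on $m$, with the following property. Let $\#B=m$, let $A$
be the complement of $B$, and let $\{f_R\}_{R\in\cR}$ be admissible.
Suppose that $Q\subset X_A$ is a dyadic rectangle, $h\in\zz_+$, and
$G\subset X$ is a measurable union of rectangles, such that
$$R_A\subset Q\quad\text{and}\quad(Q\times R_B)^{(h)}\subset G
\qquad\text{for all }R\in\cR.$$
Then, with $V\equiv V_B(\cR)$,
\begin{equation}\label{main}
\|Tf_\cR\|_{L^p(X\setminus G^{[c_m]})}
\ls[\log(h+2)]^{(m-1)\theta-\beta}(|Q||V|)^\sigma\mu(\cR)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $m$. Let first $B=\{j\}$. Let $J$ run over the maximal
cubes among the $R_j$, $R\in\cR$, and put
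$\cF_J\equiv\{R\in\cR:R_j\subset J\}$. Then
$f_{\cF_J}\in L^2_0(3(Q\times J))$ and $(Q\times J)^{(h)}\subset G$.
By \eqref{dil}, \eqref{adm} and $(F_\beta)$ with $\gamma=2^{h+4}$,
$$\|Tf_{\cF_J}\|^p_{L^p(X\setminus\wt G)}
\ls[\log(h+2)]^{-p\beta}(|Q||J|)^{p\sigma}\mu(\cF_J)^{p/2}.$$
The cubes $J$ partition $V$. Summing over them and using H\"older's
inequality, we obtain \eqref{main} with $c_1\equiv1$.

Now let $m\ge2$. Put $c\equiv c_{m-1}$, $c_m\equiv m+c+1$ and
$U\equiv V^{[m+c]}$. We split $X\setminus G^{[c_m]}$ into
$$Z_1\equiv(X_A\times U)\setminus G^{[c_m]}\quad\text{and}\quad
Z_2\equiv X\setminus[(X_A\times U)\cup G^{[c_m]}].$$
Since $Q^{(h)}\times V\subset G$, it follows from \eqref{prod} and
\eqref{dil} that $[2^{h+4}(3Q)]\times U\subset G^{[c_m]}$. If $A$ is empty,
then so is $Z_1$. Otherwise $1\le\#A\le n-2$, and
$f_\cR\in L^2_0(3Q\times P)$ for some rectangle $P\subset X_B$.
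H\"older's inequality in $x_B$ and $(V_\beta)$ give
\begin{align*}
\|Tf_\cR\|^p_{L^p(Z_1)}
&\le|U|^{p\sigma}\int_{X_A\setminus2^{h+4}(3Q)}
\|Tf_\cR(x_A,\cdot)\|^p_{L^2(X_B)}\,dx_A\\
&\ls[\log(h+2)]^{-p\beta}(|Q||V|)^{p\sigma}\mu(\cR)^{p/2}.
\end{align*}

To treat $Z_2$, take $\tau$ from Lemma \ref{cover}. Let
$L_k\equiv(h+2)^{2^k}-2$ for $k\in\zz_+$, so that $L_0=h$. Define
\begin{align*}
\cR_0&\equiv\{\tau\le h\},& h_0&\equiv\lfloor h/2\rfloor,& G_0&\equiv G,\\
\cR_k&\equiv\{L_{k-1}<\tau\le L_k\},& h_k&\equiv\lfloor L_{k-1}/2\rfloor,&
G_k&\equiv X_A\times V^{[m]}\quad(k\ge1).
\end{align*}
For all $k$, we have $\log(h_k+2)\sim\log(L_k+2)=2^k\log(h+2)$.
By \eqref{prod}, the set $G_k^{[c]}$ does not meet $Z_2$.

Partition $\cR_k$ into slabs by Lemma \ref{cover}(ii) with $L=L_k$.
Let $\cS$ be one of them, with index $j$ and cube $I$. For $R\in\cS$,
\eqref{slab} yields
$$(Q\times I\times R_{B\setminus\{j\}})^{(h_k)}
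\subset Q^{(h_k)}\times R_B^{(h_k+\lfloor\tau(R)/2\rfloor)}\subset G_k.$$
For $k=0$, the last inclusion holds because
$h_0+\lfloor\tau(R)/2\rfloor\le h$. For $k\ge1$, it follows from
$h_k+\lfloor\tau(R)/2\rfloor\le\tau(R)$ and Lemma \ref{cover}(i).
We may therefore apply the induction hypothesis to $\cS$, with
$B\setminus\{j\}$, $Q\times I$, $h_k$ and $G_k$. This gives
$$\|Tf_\cS\|_{L^p(Z_2)}\ls[2^k\log(h+2)]^{(m-2)\theta-\beta}
[|Q|\vol(\cS)]^\sigma\mu(\cS)^{1/2}.$$
By sublinearity and Lemma \ref{cover}(ii),
$$\|Tf_\cR\|^p_{L^p(Z_2)}\ls\sum_{k=0}^\infty
[2^k\log(h+2)]^{p[(m-1)\theta-\beta]}(|Q||V|)^{p\sigma}\mu(\cR)^{p/2}.$$
The series is geometric and converges because $(m-1)\theta<\beta$.
Together with the estimate on $Z_1$, this proves Lemma \ref{ind}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $\{f_R\}_{R\in\cR}$ be admissible and let $V$ be the union of its
rectangles. Outside $V^{[c_n]}$, apply Lemma \ref{ind} with $m=n$, $h=0$
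and $G=V$. On $V^{[c_n]}$, use H\"older's inequality and the boundedness
of $T$ on $L^2(X)$. We obtain
\begin{equation}\label{atom}
\|Tf_\cR\|_p\ls|V|^\sigma\mu(\cR)^{1/2}.
\end{equation}

Now let $f\in L^2(X)\cap H^p(X)$. We decompose $f$ as in \cite{cf1} and
\cite[Lemma 2.3]{cyz}. For each dyadic rectangle $R$, put
$\mathcal A(R)\equiv R\times\prod_i(\ell(R_i)/2,\ell(R_i)]$ and
$$f_R\equiv\int_{\mathcal A(R)}\psi_t(\cdot-y)\,\varphi_t*f(y)\,dy\,\frac{dt}t,
\qquad
\mu_R\equiv C_0\int_{\mathcal A(R)}|\varphi_t*f(y)|^2\,dy\,\frac{dt}t.$$
Here $C_0$ is the constant in the Plancherel identity
$\iint|\psi_t*g|^2\,dy\,dt/t=C_0\|g\|_2^2$. We discard the rectangles with
$\mu_R=0$. Then $f_R\in L^2_0(3R)$, and duality gives \eqref{adm} for every
finite family. Since $\sum_R\mu_R\ls\|f\|_2^2$, the series $\sum_Rf_R$
converges unconditionally in $L^2(X)$. Its sum is $f$, by the Calder\'on
reproducing formula.

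Let $g\equiv(\sum_R\mu_R|R|^{-1}\chi_R)^{1/2}$, so that $g\ls S(f)$.
For $k\in\zz$, put $\Omega_k\equiv\{g>2^k\}$ and
$$\cR_k\equiv\{R:|R\cap\Omega_k|>|R|/2\ge|R\cap\Omega_{k+1}|\}.$$
Each rectangle with $\mu_R>0$ belongs to exactly one $\cR_k$. The union
$W_k$ of $\cR_k$ lies in $\{M\chi_{\Omega_k}>1/2\}$. Hence
$|W_k|\ls|\Omega_k|$ and
$$\mu(\cR_k)\le2\sum_{R\in\cR_k}\mu_R\frac{|R\setminus\Omega_{k+1}|}{|R|}
\le2\int_{W_k\setminus\Omega_{k+1}}g^2\,dx\ls4^k|\Omega_k|.$$
For any finite family $\cF$, we apply \eqref{atom} to each $\cF\cap\cR_k$
and find that
$$\|Tf_\cF\|_p^p\ls\sum_k|\Omega_k|^{1-p/2}(4^k|\Omega_k|)^{p/2}
\ls\|g\|_p^p\ls\|f\|_{H^p}^p.$$
Let $\cF$ increase to the family of all rectangles. Then $f_\cF\to f$ in
$L^2(X)$. Since $\big||Tf|-|Tf_\cF|\big|\le|T(f-f_\cF)|$, a subsequence of
$|Tf_\cF|$ converges to $|Tf|$ almost everywhere. Fatou's lemma finishes
the proof of Theorem \ref{t1}.
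\end{proof}

The following lemma is the only place in this section where translation
invariance is used. It combines the randomization of Marcinkiewicz and
Zygmund \cite{mz} with an average over translations.

\begin{lem}\label{trans}
Let $\beta\ge0$. A convolution operator that satisfies $(F_\beta)$ also
satisfies $(V_\beta)$.
\end{lem}

\begin{proof}
Fix $A$, its complement $B$, $a\in L^2_0(R)$ and $\gamma\ge16$. Put
$\omega\equiv(\log\log\gamma)^{-\beta}$. Let $P\subset X_B$ be a cube
centered at the origin that contains $R_B$, and let $\{e_k\}_{k\ge1}$ be
a real orthonormal basis of $L^2(P)$. Define
$$a_k(x)\equiv\int_Pa(x_A,x_B-y)e_k(y)\,dy.$$
Then $a_k\in L^2_0(R_A\times2P)$. Since $T$ commutes with translations,
$Ta_k$ is given by the same formula with $Ta$ in place of $a$.
By Parseval's identity,
$$\sum_k\|a_k\|_2^2=|P|\,\|a\|_2^2,\qquad
\sum_k|Ta_k(x)|^2=\int_P|Ta(x_A,x_B-y)|^2\,dy\quad\text{a.e.}$$

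The set $Z\equiv(X_A\setminus\gamma R_A)\times X_B$ does not meet
$\gamma(R_A\times2P)$. Apply $(F_\beta)$ to $\sum_{k\le N}\varepsilon_ka_k$,
where the $\varepsilon_k$ are independent random signs. By the inequalities
of Khintchine and Jensen, on letting $N\to\infty$,
$$\int_Z\Big(\sum_k|Ta_k|^2\Big)^{p/2}dx
\ls\omega^p(|R_A||P|)^{1-p/2}(|P|\,\|a\|_2^2)^{p/2}
=|P|\,\omega^p|R_A|^{p\sigma}\|a\|_2^p.$$
If $x_B\in\frac12P$, then $x_B-P$ contains $\frac12P$ up to a null set.
So the left-hand side is at least
$$2^{-d}|P|\int_{X_A\setminus\gamma R_A}
\|Ta(x_A,\cdot)\|^p_{L^2(\frac12P)}\,dx_A.$$
Dividing by $|P|$ and letting $P$ increase to $X_B$, we obtain $(V_\beta)$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{t2} and Corollary \ref{c1}]
Theorem \ref{t2} follows from Lemma \ref{trans} and Theorem \ref{t1}.
The hypothesis of Corollary \ref{c1} implies $(F_\beta)$ for every $\beta$,
so the corollary follows from Theorem \ref{t2}.
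\end{proof}

\section{Proof of Theorem \ref{t3}}

We first work on $\rr^{d_1}\times\rr^{d_2}$. We need the fact that
Chang--Fefferman atoms are uniformly bounded in $H^p$; see \cite{cf3,f86}
and \cite[Definitions 1.1 and 1.2]{cyz}. Precisely, let $\Omega$ be a
finite union of dyadic rectangles, and let $a=\sum_Ra_R$, where $R$ runs
over the maximal dyadic subrectangles of $\Omega$ and $a_R\in L^2_0(R)$.
Then
\begin{equation}\label{cf}
\|a\|_{H^p}\ls|\Omega|^\sigma
\bigg[\|a\|_2+\Big(\sum_R\|a_R\|_2^2\Big)^{1/2}\bigg].
\end{equation}

Our operator translates different frequency bands by different vectors.
It will spread a set of measure $O(K^{-3})$ over the unit cube, but any
one rectangle over only $O(K^2)$ of its translates. The set is a variant
of Carleson's example, with a recursion like the one in Tao's exposition
\cite{t}. The count of translates is modeled on the cross-section
condition of Nagel and Stein \cite{ns}.

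Let $K$ be a large power of $2$. All implicit constants below are
independent of $K$. Consider the tree of words of length at most $K$ over
the alphabet $\{0,\dots,K-1\}^2$. It has $D\le2K^{2K}$ vertices, and its
leaves are the words of length $K$. We write $v\prec w$ if $v$ is a proper
prefix of $w$. In that case $(a_1(v,w),a_2(v,w))$ denotes the letter of
$w$ that follows $v$.

Fix a total order on the alphabet. Let $\pi_1$ number the vertices from
$1$ to $D$ in lexicographic order, each word preceding its extensions.
Define $\pi_2$ in the same way, using the reverse order on the alphabet.
Then:
\begin{enumerate}
\item[(a)] $\pi_i$ maps the subtree rooted at $v$ onto an interval of
integers $J_i(v)$ that begins at $\pi_i(v)$;
\item[(b)] for two children $v'$, $v''$ of the same vertex, the intervals
$J_i(v')$ and $J_i(v'')$ come in opposite orders for $i=1$ and $i=2$.
\end{enumerate}

Let ${\bf e}_i$ be the first coordinate vector of $\rr^{d_i}$. For a leaf
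$w$, define $t_w=(t_{w,1},t_{w,2})$ and $z_w=(z_{w,1},z_{w,2})$ by
$$t_{w,i}\equiv K^{-\pi_i(w)},\qquad
z_{w,i}\equiv\sum_{v\prec w}a_i(v,w)K^{-\pi_i(v)}{\bf e}_i.$$
Put
$$T_wf\equiv\psi_{t_w}*f(\cdot-z_w),\qquad T^K\equiv\sum_wT_w.$$
The numbers $t_{w,1}$ are distinct powers of $2$, so
$\sum_w|\widehat{\psi_{t_w}}|\ls1$. Hence every partial sum of the
operators $T_w$ has norm $O(1)$ on $L^2$. Finally, let
$$\eta\equiv\min_i\,[s_i+1-d_i(1/p-1)]>0.$$

\begin{lem}\label{upper}
Let $R=R_1\times R_2$ be a rectangle with side lengths $\ell_1,\ell_2$.
Then $T^K$ is a finite sum of operators $S_\nu$ such that $S_\nu$ maps
$L^2_0(R)$ into $L^2(F_\nu)$ with norm at most $N_\nu$, where the sets
$F_\nu$ and the numbers $N_\nu$ satisfy
$$\sum_\nu N_\nu^p\,(|F_\nu|/|R|)^{p\sigma}
\ls K^{2p\sigma}\min\{1,K^D\ell_1,K^D\ell_2\}^{p\eta}.$$
\end{lem}

\begin{proof}
Let $k_i$ be the least integer with $K^{-k_i}\le\ell_i$. Call a leaf $w$
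{\it fine} if $\pi_i(w)\ge k_i$ for both $i$, that is, if
$t_{w,i}\le\ell_i$ for both $i$. Let $z_w'$ be obtained from $z_w$ by
keeping in $z_{w,i}$ only the terms with $\pi_i(v)\le k_i$. Then
$|z_{w,i}-z_{w,i}'|\le\ell_i$. We claim that $z_w'$ takes at most
$3K^2+1$ values on the fine leaves.

Let $\Gamma_i$ be the set of non-leaf vertices $v$ with $k_i\in J_i(v)$.
It is closed under taking prefixes and has at most one vertex of each
length, so $\#\Gamma_i\le K$. If $w$ is fine and $v\prec w$, then (a) shows
that $\pi_i(v)\le k_i$ exactly when $v\in\Gamma_i$. If no prefix of $w$
lies in $\Gamma_1\cup\Gamma_2$, then $z_w'=0$. Otherwise, let $v$ be the
longest prefix of $w$ in $\Gamma_1\cup\Gamma_2$. There are two cases.

If $v$ lies in only one $\Gamma_i$, then $z_w'$ is determined by $v$ and
$a_i(v,w)$. This gives at most $2K^2$ values.

If $v$ lies in both, then it is the longest element of
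$\Gamma_1\cap\Gamma_2$. For otherwise some child $v'$ of $v$ lies in
$\Gamma_1\cap\Gamma_2$. This child is not a prefix of $w$, so (b) gives
$\pi_i(w)<\pi_i(v')\le k_i$ for one $i$, and $w$ is not fine. Thus $z_w'$
is determined by the letter of $w$ following this one vertex. This gives
at most $K^2$ values, and the claim follows.

Let $S_0$ be the sum of the $T_w$ over the fine leaves. For
$a\in L^2_0(R)$, the function $S_0a$ vanishes outside the union $F_0$ of
the rectangles $z_w'+4R$. Hence $|F_0|\ls K^2|R|$ and $N_0\ls1$.
If some $\ell_i<K^{-D}$, there are no fine leaves and we omit $S_0$.

Each remaining $T_w$ is taken as a separate piece. Consider functions on a
cube of side length $\ell$ in $\rr^{d_i}$ with vanishing moments up to
order $s_i$. By Young's inequality and Taylor's formula, convolution with
$u^{-d_i}\psi^{(i)}(\cdot/u)$ acts on them with $L^2$ norm
$O(\min\{1,\ell/u\}^{s_i+1+d_i/2})$. The result is supported in a cube of
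side length $2\max\{\ell,u\}$. Since $s_i+1+d_i/2-d_i\sigma\ge\eta$, the
piece $T_w$ contributes at most a constant times
$$\prod_{i=1}^2\min\{1,\ell_i/t_{w,i}\}^{p\eta}.$$
For each $i$, the numbers $t_{w,i}$ are distinct powers of $K$, not smaller
than $K^{-D}$. So the leaves with $t_{w,i}>\ell_i$ contribute
$O(\min\{1,K^D\ell_i\}^{p\eta})$ in total. If $\ell_i<K^{-D}$ for some $i$,
all leaves are of this kind for that $i$. This proves Lemma \ref{upper}.
\end{proof}

\begin{lem}\label{lower}
For all sufficiently large $K$, there is $f\in L^2\cap H^p$ such that
$\|f\|_{H^p}\ls K^{-3\sigma}$ and $\|T^Kf\|_p\gtrsim1$.
\end{lem}

\begin{proof}
Let $R_0\equiv[0,1)^{d_1}\times[0,1)^{d_2}$. For $x\in R_0$ and a non-leaf
vertex $v$, let $\xi_v(x)$ be the letter whose $i$th entry is the
$\pi_i(v)$th digit, in base $K$, of the first coordinate of $x_i$.
With respect to Lebesgue measure on $R_0$, these letters are independent
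and uniformly distributed. For a leaf $w$, put
$$E_w\equiv\{x\in R_0:\xi_v(x)=(0,0)\text{ for all }v\prec w\},
\qquad\Omega\equiv\bigcup_wE_w.$$
The set $E_w+z_w$ consists of those $x\in R_0$ for which $\xi_v(x)$ is the
letter of $w$ following $v$, for every $v\prec w$. Starting at the root and
following the letters $\xi_v(x)$ leads to exactly one leaf. Hence the sets
$E_w+z_w$ partition $R_0$, and $\sum_w|E_w|=1$.

We next estimate $|\Omega|$. Call a non-leaf vertex $v$ open if
$\xi_v=(0,0)$. Let $q_h$ be the probability that a given word of length
$K-h$ is joined to a leaf below it by a path whose non-leaf vertices are
all open. Then $|\Omega|=q_K$. The numbers $u_h\equiv K^2q_h\in(0,1]$
satisfy $u_1=1$ and, by the Bonferroni inequalities,
$$u_{h+1}=1-(1-q_h)^{K^2}\le u_h-\frac{u_h^2}4+\frac{u_h^3}6
\le u_h-\frac{u_h^2}{12}.$$
Thus $1/u_{h+1}\ge1/u_h+1/12$, and therefore $|\Omega|\le12K^{-3}$.

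By (a), $E_w$ is the disjoint union of a family $\cR_w$ of dyadic
rectangles with side lengths $t_{w,1},t_{w,2}$. For $R\in\cR_w$ with center
$c_R$, let $g_R\equiv|R|\psi_{t_w}(\cdot-c_R)\in L^2_0(R)$. Put
$$f_w\equiv\sum_{R\in\cR_w}g_R,\qquad f\equiv\sum_w\varepsilon_wf_w,$$
where the signs $\varepsilon_w$ are to be chosen. The normalized dyadic
dilates and translates of $\psi^{(i)}$ satisfy Bessel's inequality
\cite{fjw}, and so do their tensor products. Hence
$\|\sum_{R\in\cF}\pm g_R\|_2^2\ls\sum_{R\in\cF}|R|$ for every subfamily
$\cF$ of $\bigcup_w\cR_w$. Assign each $g_R$ to one maximal dyadic
subrectangle of $\Omega$ containing $R$. Since $\sum_w|E_w|=1$, it follows
from \eqref{cf} that, for every choice of signs,
$$\|f\|_{H^p}\ls|\Omega|^\sigma\ls K^{-3\sigma}.$$

For $R\in\cR_w$, the function $\psi_{t_w}*g_R$ is supported in $R$. It is
obtained from the fixed nonzero function
$(\psi^{(1)}*\psi^{(1)})\otimes(\psi^{(2)}*\psi^{(2)})$ by a dilation and
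a translation of the variables. So there is $c>0$, independent of $K$ and
$w$, such that $|T_wf_w|\ge2c$ on a set $E_w^*\subset E_w+z_w$ with
$|E_w^*|\ge c|E_w|$.

For $w'\ne w$ we have
$$\|T_{w'}f_w\|_\infty\ls K^{-|\pi_1(w)-\pi_1(w')|}.$$
To see this, convolve in $x_1$ first. If $t_{w',1}<t_{w,1}$, use
$\int\psi^{(1)}=0$ and $|\nabla_{x_1}f_w|\ls1/t_{w,1}$. If
$t_{w',1}>t_{w,1}$, use the smoothness of $\psi^{(1)}$, the bound
$|f_w|\ls1$, and the vanishing of $\int f_w\,dx_1$ over each dyadic cube
of side length $t_{w,1}$. The sum of these bounds over $w'\ne w$ is
$O(1/K)$. Therefore $|T^Kf_w|\ge c$ on $E_w^*$ when $K$ is large.

The sets $E_w^*$ are disjoint. Choosing the signs at random and using
Khintchine's inequality, we obtain
$$\mathbb E\|T^Kf\|_p^p\gtrsim\int\Big(\sum_w|T^Kf_w|^2\Big)^{p/2}dx
\ge c^p\sum_w|E_w^*|\gtrsim1.$$
Some choice of signs thus has the required properties, which proves
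Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $r\equiv\lfloor n/2\rfloor$. Let ${\bf T}^K$ be the tensor product of
the operators $T^K$ constructed on
$\rr^{d_{2j-1}}\times\rr^{d_{2j}}$, $1\le j\le r$, and of the identity on
$\rr^{d_n}$ if $n$ is odd. These convolution operators are uniformly
bounded on $L^2(X)$.

The area function of a tensor product is the product of the area
functions. Take the tensor product of the functions from Lemma
\ref{lower}, and of $\psi^{(n)}$ if $n$ is odd. This shows that
\begin{equation}\label{big}
\|{\bf T}^K\|_{H^p\to L^p}\gtrsim K^{3r\sigma}.
\end{equation}

Let $a\in L^2_0(R)$ and $\ell\equiv\min_{i\le2r}\ell(R_i)$. The space
$L^2_0(R)$ is the Hilbert tensor product of the corresponding spaces in the
factors. We expand ${\bf T}^K$ into tensor products of the pieces in Lemma
\ref{upper} and apply H\"older's inequality to each of them. Since both
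the norms and the measures of the supports multiply, we get
\begin{equation}\label{small}
\|{\bf T}^Ka\|_p\ls K^{2r\sigma}\min\{1,K^D\ell\}^\eta\,|R|^\sigma\|a\|_2.
\end{equation}

Suppose that $\gamma\ge K^{4D}$. The operator ${\bf T}^K$ enlarges supports
by at most $2$ in each coordinate of the first $2r$ factors, and not at all
in a remaining factor. So if $\ell\ge8/\gamma$, then ${\bf T}^Ka$ vanishes
outside $\gamma R$. If $\ell<8/\gamma$, then $K^D\ell\le\gamma^{-1/2}$, and
\eqref{small} provides the factor $\gamma^{-\eta/2}$. For
$16\le\gamma\le K^{4D}$, we use \eqref{small} and
$\log\log\gamma\ls K\log K$. In all cases, ${\bf T}^K$ satisfies
$(F_\beta)$ with a constant
\begin{equation}\label{const}
C({\bf T}^K)\ls K^{2r\sigma}(K\log K)^\beta.
\end{equation}

Let $\mathcal X$ be the space of convolution operators satisfying
$(F_\beta)$. Give it the $p$-norm
$\|T\|_{\mathcal X}\equiv[\|T\|_{L^2\to L^2}^p+C(T)^p]^{1/p}$, where $C(T)$
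is the best constant in $(F_\beta)$. By Fatou's lemma, $\mathcal X$ is
complete, and the sets $\{T\in\mathcal X:\|T\|_{H^p\to L^p}\le k\}$,
$k\in\zz_+$, are closed. Suppose that every $T\in\mathcal X$ were bounded
from $H^p(X)$ to $L^p(X)$. By Baire's theorem one of these sets would
contain a ball, and hence $\|T\|_{H^p\to L^p}\ls\|T\|_{\mathcal X}$ on
$\mathcal X$. Then \eqref{big} and \eqref{const} would give
$K^{r\sigma}\ls(K\log K)^\beta$ for arbitrarily large $K$. This is
impossible when $\beta<r\sigma$, and the proof of Theorem \ref{t3} is
complete.
\end{proof}

\end{document}
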